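# A short proof of the Bahadur representation in generalized functional linear models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Bahadur representation on which Shang and Cheng [*Ann. Statist.* **43** (2015) 1742–1773] base inference for generalized functional linear models. The variation of the empirical Hessian over a ball is dominated by one positive random operator, and that operator is controlled by computing a variance. No empirical process theory or exponential inequality is used. The argument proves the theorem under weaker assumptions and with a smaller remainder. It also gives short proofs of the convergence rate, the normal limit of linear functionals and the Wilks phenomenon.

## 1. Introduction

Generalized functional linear models relate a scalar response to a random curve through an unknown slope function. A common way to estimate the slope is to penalize its roughness. For least squares, Yuan and Cai [14] and Cai and Yuan [1] found the optimal rates of this method. Shang and Cheng [12], extending their work on smoothing splines [11], developed inference for general concave criteria. Their central result is a *Bahadur representation* ([12], Theorem 3.6): the estimation error equals the penalized score at the true parameter, up to an explicit remainder.

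The proof in [12] rests on a comparison of two norms (their Lemma 3.1) and on a weighted maximal inequality for a Hilbert-space-valued empirical process indexed by a Sobolev ball (their Lemma 3.4). The theorem assumes exponential moments, and its remainder involves logarithms, the Sobolev order and the growth rate of the eigenfunctions. Related representations were later obtained for time series by Dette and Tang [4] and for quantile regression by Sang, Shang and Du [10]. In nonparametric regression, Kalogridis [6] linearizes the criterion by symmetrization and contraction.

The goal of this paper is to prove the theorem of [12] in full by a second moment calculation. The Hessian of the loss is an average of positive rank-one operators, and only their scalar weights depend on the parameter. A bound on the change in each weight therefore gives an operator bound that holds for all parameters in a ball at once. We use the smaller of two obvious bounds on that change. The Lipschitz bound makes the mean of the resulting operator small, and the bound by the largest possible weight makes its variance small.

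The other ingredients are known. Linearization of penalized likelihood goes back at least to Cox and O'Sullivan [3]. Hilbert–Schmidt variance bounds in terms of an effective dimension are standard for least squares [2], and the fourth moment condition is used for the same purpose in [1, 14]. Closest to our approach are Kuchibhotla [7], Ostrovskii and Bach [9] and Marteau-Ferey et al. [8], who also reduce smooth M-estimation to stability of the Hessian. For regression losses, [7] controls a maximum over the sample of ratios of second derivatives, while [8, 9] assume self-concordance together with bounded or sub-Gaussian features. Such conditions are not part of the setting of [12]. Our contribution is the observation that the capped bound on the weights makes them unnecessary.

Section 2 describes the model and the parameter space. Section 3 states the representation and the one lemma behind it. Sections 4 and 5 treat confidence intervals and testing, and Section 6 discusses the scope of the results. Complete proofs are in the Supplementary Material that follows. The main theorem needs only Sections S.1–S.3.

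## 2. Preliminaries

### 2.1. Model assumptions

We observe independent copies $T_1,\dots,T_n$ of $T=(Y,X)$, where $Y$ is real and $X$ is a random element of $L^2[0,1]$. Fix an integer $m\ge1$, and let $H^m$ be the Sobolev space of order $m$ on $[0,1]$. The parameter $\theta=(\alpha,\beta)$ ranges over $\mathcal H=\mathbb R\times H^m$, with true value $\theta_0=(\alpha_0,\beta_0)$. Write
$$\eta_\theta(X)=\alpha+\int_0^1X\beta,\qquad J(\beta,\tilde\beta)=\int_0^1\beta^{(m)}\tilde\beta^{(m)}.$$
For $\lambda>0$, the estimator $\hat\theta=\hat\theta_{n,\lambda}$ maximizes
$$\ell_{n,\lambda}(\theta)=\frac1n\sum_{i=1}^n\ell\big(Y_i;\eta_\theta(X_i)\big)-\frac\lambda2J(\beta,\beta).$$
Derivatives of $\ell(y;\eta)$ are taken in $\eta$. Define the following functions of $T$:
$$q_\theta=-\ddot\ell(Y;\eta_\theta(X)),\qquad U_2=\sup_\eta|\ddot\ell(Y;\eta)|,\qquad U_3=\sup_\eta|\ell'''(Y;\eta)|.$$

**Assumption A1.**

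(a) The function $\ell(y;\cdot)$ is concave and of class $C^3$. For a constant $M$, $E\{U_2^2\mid X\}\le M^2$ a.s. Also $C_\ell\equiv\operatorname{ess\,sup}E\{U_3\mid X\}<\infty$.

(b) For a constant $C_2$, $B(X)\equiv E\{q_{\theta_0}\mid X\}$ lies in $[C_2^{-1},C_2]$ a.s. Also $E\{B(X)X(t)\}=0$ for every $t$.

(c) The score $\epsilon=\dot\ell(Y;\eta_{\theta_0}(X))$ has conditional mean $0$ and conditional variance $B(X)$ given $X$.

Let $C(s,t)=E\{B(X)X(s)X(t)\}$ and $V(\beta,\tilde\beta)=\iint C(s,t)\beta(s)\tilde\beta(t)\,ds\,dt$.

**Assumption A2.** The kernel $C$ is continuous, and its integral operator is injective on $L^2[0,1]$.

**Assumption A3.** There are $\varphi_\nu\in H^m$ and $\rho_\nu\ge0$, $\nu\ge1$, such that $V(\varphi_\nu,\varphi_\mu)=\delta_{\nu\mu}$ and $J(\varphi_\nu,\varphi_\mu)=\rho_\nu\delta_{\nu\mu}$. For some $k>1/2$, $\rho_\nu\asymp\nu^{2k}$ as $\nu\to\infty$. Every $\beta\in H^m$ equals $\sum_\nu V(\beta,\varphi_\nu)\varphi_\nu$ in the norm defined by $V+\lambda J$.

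**Assumption A4.** For a constant $M_0$ and all $\beta\in H^m$,
$$E\Big(\int_0^1X\beta\Big)^4\le M_0\Big\{E\Big(\int_0^1X\beta\Big)^2\Big\}^2.$$

**Remark 2.1.** Each assumption follows from its counterpart in [12]. In A1(a), that paper requires $E\{\exp(U_j/C_0)\mid X\}\le C_1$ for $j=2,3$, so one may take $M^2=2C_0^2C_1$, and $C_\ell\le C_0C_1$. It defines $C_\ell$ by a supremum, which is at least our essential supremum. It further assumes that $\|X\|_{L^2}$ has an exponential moment and that $\|\varphi_\nu\|_{L^2}=O(\nu^a)$ for some $0\le a<k-1/2$. We need neither of these last two conditions.

### 2.2. Reproducing kernel Hilbert space

As in [12], equip $\mathcal H$ with the inner product
$$
\begin{aligned}
\langle\theta,\tilde\theta\rangle&=E\{B(X)\eta_\theta(X)\eta_{\tilde\theta}(X)\}+\lambda J(\beta,\tilde\beta)\\
&=E\{B(X)\}\alpha\tilde\alpha+V(\beta,\tilde\beta)+\lambda J(\beta,\tilde\beta)
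\end{aligned}\tag{2.1}
$$
and its norm $\|\cdot\|$. This is a Hilbert space, and each $x\in L^2[0,1]$ has a representer $R_x\in\mathcal H$ with $\langle R_x,\theta\rangle=\eta_\theta(x)$; see Section S.1. Write $R=R_X$, $R_i=R_{X_i}$ and $(R\otimes R)u=\langle R,u\rangle R$. For a scalar weight $w=w(T)$, set
$$A_n(w)=\frac1n\sum_{i=1}^nw(T_i)\,R_i\otimes R_i,\qquad A(w)=E\{w\,R\otimes R\}.$$

The operator $\Sigma=A(q_{\theta_0})=A(B)$ represents the expectation in the first line of (2.1). Hence $P_\lambda=I-\Sigma$ represents $\lambda J$, and both operators lie between $0$ and $I$.

By Assumption A3, the vectors $(1,0)$ and $(0,\varphi_\nu)$, $\nu\ge1$, become an orthonormal basis $e_0,e_1,\dots$ after normalization. They are eigenvectors of $\Sigma$ with eigenvalues $1$ and $(1+\lambda\rho_\nu)^{-1}$. Put $h=\lambda^{1/(2k)}$. Comparison with $\int_0^\infty\{1+(hx)^{2k}\}^{-l}dx$ gives, as $h\to0$,
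$$\operatorname{tr}\Sigma^l=1+\sum_{\nu\ge1}(1+\lambda\rho_\nu)^{-l}\asymp h^{-1},\qquad l=1,2,\dots.\tag{2.2}$$
We write $d=\operatorname{tr}\Sigma$.

The gradient and Hessian of $\ell_{n,\lambda}$ are
$$S_{n,\lambda}(\theta)=\frac1n\sum_{i=1}^n\dot\ell(Y_i;\langle R_i,\theta\rangle)R_i-P_\lambda\theta,\qquad DS_{n,\lambda}(\theta)=-A_n(q_\theta)-P_\lambda.\tag{2.3}$$
In particular, $S_{n,\lambda}(\theta_0)=n^{-1}\sum_i\epsilon_iR_i-P_\lambda\theta_0$.

## 3. Bahadur representation for functional data

Our results follow from one estimate, which says that the Hessian is close to $-I$ near $\theta_0$. Define
$$\Delta_n(r)=\sup_{\|\theta-\theta_0\|\le r}\|I+DS_{n,\lambda}(\theta)\|_{\rm op},\qquad \kappa=C_2^{1/2}(1+M_0^{1/4}).$$
The supremum is measurable, since the Hessian is continuous and $\mathcal H$ is separable.

**Lemma 3.1.** *Under Assumptions A1–A4, for all $n\ge1$, $\lambda>0$ and $r>0$,*
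$$E\Delta_n(r)\le2M\kappa^2\,\frac{d}{\sqrt n}+C_\ell\kappa^3\sqrt d\;r.$$

Set
$$r_n=(nh)^{-1/2}+h^k,\qquad\gamma_n=n^{-1/2}h^{-1}+C_\ell h^{-1/2}r_n.$$
When $h\to0$, the lemma and (2.2) give a constant $c$ such that
$$E\Delta_n(Lr_n)\le cL\gamma_n\qquad\text{for all }L\ge1.\tag{3.1}$$

The remaining assumption of [12] concerns the estimator itself.

**Assumption A5.** A maximizer $\hat\theta$ exists with probability tending to one, and $\|\hat\theta-\theta_0\|=O_P(r_n)$.

**Proposition 3.2.** *If Assumptions A1–A4 hold, $h\to0$ and $nh^2\to\infty$, then Assumption A5 holds.*

This is Proposition 3.5 of [12] without the third of its three rate conditions. We can now state the main result.

**Theorem 3.3 (Bahadur representation).** *If Assumptions A1–A5 hold and $h\to0$, then*
$$\|\hat\theta-\theta_0-S_{n,\lambda}(\theta_0)\|=O_P(a_n^*),\qquad a_n^*=n^{-1/2}h^{-1}r_n+C_\ell h^{-1/2}r_n^2.$$

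**Remark 3.1 (The original statement).** Theorem 3.6 of [12] asserts the same bound with
$$a_n=n^{-1/2}h^{-(4ma+6m-1)/(4m)}r_n(\log n)^2(\log\log n)^{1/2}+C_\ell h^{-1/2}r_n^2.$$
Here $(4ma+6m-1)/(4m)=a+3/2-1/(4m)>1$, so $a_n^*\le a_n$ whenever $h\le1$ and $n\ge16$. In view of Remark 2.1, Theorem 3.3 implies that theorem in full. Its hypothesis $\log(h^{-1})=O(\log n)$ is not needed.

## 4. Confidence intervals

Write $\beta_0=\sum_\nu b_\nu\varphi_\nu$. The next result covers linear functionals of the estimator.

**Corollary 4.1.** *Let Assumptions A1–A5 hold, with $h\to0$ and $\sqrt n\,a_n^*\to0$. Let $v_n\in\mathcal H$ be nonrandom and nonzero, put $s_n^2=\langle\Sigma v_n,v_n\rangle$, and suppose that $\|v_n\|=O(s_n)$. Then*
$$\frac{\sqrt n}{s_n}\langle v_n,\hat\theta-\theta_0+P_\lambda\theta_0\rangle\xrightarrow{d}N(0,1).$$
*If also $\sum_\nu b_\nu^2\rho_\nu^2<\infty$ and $nh^{4k}\to0$, the term $P_\lambda\theta_0$ may be omitted.*

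The choice $v_n=R_{x_0}$ gives the limit for the linear predictor at $x_0$. The delta method then gives the interval for the conditional mean in Theorem 4.1 of [12]. (The bias in the first display of that theorem should carry a plus sign, as it does in their Corollary 3.7.) The representers of $\beta(z)$ and $\int w\beta$ give the pointwise and contrast limits in their Corollary 3.7 and Theorem 5.1. The exponential moment of $\epsilon$ assumed in those three results is not needed.

## 5. Hypothesis testing

To test $H_0:\theta=\theta_0$, consider $\mathrm{PLRT}=\ell_{n,\lambda}(\theta_0)-\ell_{n,\lambda}(\hat\theta)$. Following [12], set
$$\sigma_l^2=h\sum_{\nu\ge1}(1+\lambda\rho_\nu)^{-l},\qquad\sigma^2=\frac{\sigma_1^2}{\sigma_2^2},\qquad u_n=\frac{\sigma_1^4}{h\sigma_2^2}.$$

**Corollary 5.1 (Wilks phenomenon).** *Let $H_0$ and Assumptions A1–A4 hold, and let $E\{\epsilon^4\mid X\}\le M_4$ a.s. for a constant $M_4$. If $nh^{2k+1}=O(1)$ and $nh^3\to\infty$, then*
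$$-(2u_n)^{-1/2}\big(2n\sigma^2\,\mathrm{PLRT}+u_n+n\sigma^2\|P_\lambda\theta_0\|^2\big)\xrightarrow{d}N(0,1).$$

This contains Theorem 5.2 of [12], where $\|P_\lambda\theta_0\|$ is written $\|W_\lambda\beta_0\|_1$. Indeed, two of the six rate conditions there are $nh^{2k+1}=O(1)$ and $\sqrt n\,a_n\to0$. The latter forces $nh^3\to\infty$, since $\sqrt n\,a_n^*\ge(nh^3)^{-1/2}$. The testing bandwidth $h\asymp n^{-2/(4k+1)}$ meets both of our conditions whenever $k>5/4$.

## 6. Discussion

Shang and Cheng ([12], Section 8) ask whether the growth condition $\|\varphi_\nu\|_{L^2}=O(\nu^a)$ can be avoided. For the results above it can, because the proofs never measure the estimation error in an $L^2$ or supremum norm. Since $d\asymp h^{-1}$, our conditions $nh^2\to\infty$ and $nh^3\to\infty$ say that $d^2/n\to0$ and $d^3/n\to0$. The same two quantities govern Spokoiny's expansions for penalized likelihood [13].

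We do not claim that $a_n^*$ is the smallest possible remainder. The eigensystem construction, power analysis and adaptive tests of [12] are separate results, which we neither use nor reprove.

## Supplementary Material: proofs

### S.1. The Hilbert space

Write $\beta=p+g$, where $p$ is the Taylor polynomial of $\beta$ at $0$ of degree at most $m-1$. The integral form of the remainder gives $\|g\|_{L^2}^2\le J(\beta,\beta)$. By Assumption A2, $V(\beta,\beta)^{1/2}$ is a norm bounded by a multiple of $\|\beta\|_{L^2}$. These two norms are equivalent on the finite-dimensional space of such polynomials.

By the triangle inequality, for fixed $\lambda$ the form $V(\beta,\beta)+\lambda J(\beta,\beta)$ is therefore equivalent to $\|p\|_{L^2}^2+J(\beta,\beta)$, the square of a standard Hilbert norm on $H^m$. Thus $\mathcal H$ is complete and $\theta\mapsto\eta_\theta(x)$ is bounded. The Riesz theorem gives $R_x$.

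### S.2. Proof of Lemma 3.1

*Step 1: one fixed weight.* Let $u=(\alpha,\beta)$. Since $B(X)\ge C_2^{-1}$, (2.1) shows that $\alpha^2$ and $E(\int X\beta)^2$ are each at most $C_2\langle\Sigma u,u\rangle$. Minkowski's inequality and Assumption A4 then give
$$\{E\langle R,u\rangle^4\}^{1/2}\le\kappa^2\langle\Sigma u,u\rangle\le\kappa^2\|u\|^2.\tag{S.1}$$
Applying Minkowski's inequality to $\|R\|^2=\sum_\nu\langle R,e_\nu\rangle^2$ yields
$$\{E\|R\|^4\}^{1/2}\le\kappa^2d.\tag{S.2}$$
The Hilbert–Schmidt norm dominates the operator norm and comes from an inner product, so variances of independent summands add. Also $\|R\otimes R\|_{\rm HS}=\|R\|^2$. Hence, for any weight with $|w|\le U_2$,
$$E\|A_n(w)-A(w)\|_{\rm op}\le\Big(\frac{E\{w^2\|R\|^4\}}n\Big)^{1/2}\le\frac{M\kappa^2d}{\sqrt n}.\tag{S.3}$$

*Step 2: one weight dominates the whole ball.* Let $\|\theta-\theta_0\|\le r$. By concavity, both $q_\theta$ and $q_{\theta_0}$ lie in $[0,U_2]$. By the mean value theorem, they differ by at most $U_3|\langle R,\theta-\theta_0\rangle|$. Thus
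$$|q_{\theta_0}-q_\theta|\le w_r\equiv\min\{U_2,\;rU_3\|R\|\},$$
and $w_r$ does not depend on $\theta$. Each $R_i\otimes R_i$ is positive, so in the order of self-adjoint operators
$$-A_n(w_r)\preceq A_n(q_{\theta_0}-q_\theta)\preceq A_n(w_r).$$
By (2.3),
$$I+DS_{n,\lambda}(\theta)=\{A(q_{\theta_0})-A_n(q_{\theta_0})\}+A_n(q_{\theta_0}-q_\theta).$$
It follows that
$$\Delta_n(r)\le\|A_n(q_{\theta_0})-A(q_{\theta_0})\|_{\rm op}+\|A_n(w_r)-A(w_r)\|_{\rm op}+\|A(w_r)\|_{\rm op}.$$
Both weights lie in $[0,U_2]$, so (S.3) bounds the expectations of the first two terms. For the third, use $w_r\le rU_3\|R\|$, condition on $X$, and apply the Cauchy–Schwarz inequality with (S.1) and (S.2):
$$\|A(w_r)\|_{\rm op}\le rC_\ell\sup_{\|u\|=1}E\{\|R\|\langle R,u\rangle^2\}\le rC_\ell\kappa^3\sqrt d.\qquad\square$$

### S.3. Proof of Theorem 3.3

Put $\delta=\hat\theta-\theta_0$ and $\hat\Delta=\Delta_n(\|\delta\|)$. Since $S_{n,\lambda}(\hat\theta)=0$,
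$$\|\delta-S_{n,\lambda}(\theta_0)\|=\Big\|\int_0^1\{I+DS_{n,\lambda}(\theta_0+s\delta)\}\delta\,ds\Big\|\le\hat\Delta\,\|\delta\|.$$
The function $\Delta_n$ is nondecreasing. So (3.1) and Markov's inequality give, for $L\ge1$,
$$P(\hat\Delta>L^2\gamma_n)\le P(\|\delta\|>Lr_n)+c/L.$$
By Assumption A5, $\hat\Delta=O_P(\gamma_n)$. Hence $\hat\Delta\|\delta\|=O_P(\gamma_nr_n)=O_P(a_n^*)$. $\square$

### S.4. Proof of Proposition 3.2

Since $k>1/2$,
$$\gamma_n=(1+C_\ell)n^{-1/2}h^{-1}+C_\ell h^{k-1/2}\to0.$$
By Assumption A1(c) and $0\preceq P_\lambda\preceq I$,
$$E\|S_{n,\lambda}(\theta_0)\|^2=\frac dn+\|P_\lambda\theta_0\|^2\le\frac dn+\lambda J(\beta_0,\beta_0)=O(r_n^2).$$
Fix $L\ge1$. By (3.1) and Markov's inequality, the event
$$\Delta_n(Lr_n)\le1/2,\qquad\|S_{n,\lambda}(\theta_0)\|<Lr_n/2$$
has probability at least $1-c'/L^2-o(1)$, with $c'$ independent of $L$.

On this event, $\theta\mapsto\theta+S_{n,\lambda}(\theta)$ is $1/2$-Lipschitz on the closed ball of radius $Lr_n$ about $\theta_0$, and maps that ball into its interior. By the contraction principle (compare [7]), $S_{n,\lambda}$ has exactly one zero in the ball, and it is an interior point. By concavity, the zeros of $S_{n,\lambda}$ are the global maximizers and form a convex set. This zero is therefore the only maximizer. Letting $n\to\infty$ and then $L\to\infty$ finishes the proof. $\square$

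### S.5. Proof of Corollary 4.1

Let $g=\langle R,v_n\rangle/s_n$. By Theorem 3.3, the statistic equals $n^{-1/2}\sum_i\epsilon_ig_i+o_P(1)$. The summands $\epsilon_ig_i$ have mean $0$ and variance $1$, and $Eg^4\le\kappa^4$ by (S.1).

Put $\psi_L=E\{\epsilon^21(|\epsilon|>L)\mid X\}\le C_2$. If $|\epsilon g|>L^2$, then $|g|>L$ or $|\epsilon|>L$. Therefore
$$E\{\epsilon^2g^21(|\epsilon g|>L^2)\}\le C_2\kappa^4L^{-2}+\kappa^2(E\psi_L^2)^{1/2}.$$
The right side does not depend on $n$, and it tends to $0$ as $L\to\infty$ by dominated convergence. Lindeberg's theorem now applies.

For the last assertion, expand the slope component of $v_n$ as $\sum_\nu v_{n\nu}\varphi_\nu$. Since $\sum_\nu v_{n\nu}^2\le s_n^2$,
$$\frac{\sqrt n}{s_n}|\langle v_n,P_\lambda\theta_0\rangle|=\frac{\sqrt n\,\lambda}{s_n}\Big|\sum_\nu v_{n\nu}\rho_\nu b_\nu\Big|\le\Big(nh^{4k}\sum_\nu b_\nu^2\rho_\nu^2\Big)^{1/2}\to0.\qquad\square$$

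### S.6. Proof of Corollary 5.1

We use the following result of Hall ([5], Theorem 1). Let $H_n$ be a symmetric kernel with finite fourth moment and $E\{H_n(T_1,T_2)\mid T_1\}=0$. Put $G_n(x,y)=E\{H_n(T,x)H_n(T,y)\}$. If
$$\frac{EG_n^2(T_1,T_2)+n^{-1}EH_n^4(T_1,T_2)}{\{EH_n^2(T_1,T_2)\}^2}\to0,\tag{S.4}$$
then $\sum_{i<j}H_n(T_i,T_j)$ divided by $\{n^2EH_n^2(T_1,T_2)/2\}^{1/2}$ converges in law to $N(0,1)$.

The rate conditions give $h\to0$, $r_n^2=O(1/(nh))$ and $\gamma_n=O(n^{-1/2}h^{-1})=o(1)$. Proposition 3.2 gives Assumption A5. In the notation of Section S.3, Taylor's formula at $\hat\theta$ gives
$$\big|2\,\mathrm{PLRT}+\|\delta\|^2\big|\le\hat\Delta\|\delta\|^2.$$
Theorem 3.3 gives $\|\delta\|^2-\|S_{n,\lambda}(\theta_0)\|^2=O_P(\gamma_nr_n^2)$. Since $n\gamma_nr_n^2=O(n^{-1/2}h^{-2})=o(h^{-1/2})$,
$$-2n\,\mathrm{PLRT}=n\|S_{n,\lambda}(\theta_0)\|^2+o_P(h^{-1/2}).$$

With $H_n(T_i,T_j)=\epsilon_i\epsilon_j\langle R_i,R_j\rangle$, the leading term is
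$$n\|P_\lambda\theta_0\|^2-2\sum_i\epsilon_i\langle R_i,P_\lambda\theta_0\rangle+\frac1n\sum_i\epsilon_i^2\|R_i\|^2+\frac2n\sum_{i<j}H_n(T_i,T_j).$$
The second of these four terms has mean $0$ and variance at most
$$4n\|P_\lambda\theta_0\|^2=4n\lambda\sum_\nu b_\nu^2\rho_\nu\frac{\lambda\rho_\nu}{1+\lambda\rho_\nu}=o(n\lambda)=o(h^{-1}).$$
Here we used dominated convergence and $\sum_\nu b_\nu^2\rho_\nu=J(\beta_0,\beta_0)<\infty$. The third term has mean $d$ and, by (S.2), variance at most $M_4\kappa^4d^2/n=o(1)$.

For the fourth term, $E\{\epsilon^2R\otimes R\}=\Sigma$ gives $G_n(T_1,T_2)=\epsilon_1\epsilon_2\langle\Sigma R_1,R_2\rangle$. Using also (S.1) and (S.2),
$$EH_n^2=\operatorname{tr}\Sigma^2,\qquad EG_n^2=\operatorname{tr}\Sigma^4,\qquad EH_n^4\le M_4^2\kappa^8d^2.$$
By (2.2), the ratio in (S.4) is $O(h+n^{-1})$. Consequently
$$\frac{-2n\,\mathrm{PLRT}-d-n\|P_\lambda\theta_0\|^2}{(2\operatorname{tr}\Sigma^2)^{1/2}}\xrightarrow{d}N(0,1).$$
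Finally, $d=1+\sigma_1^2/h$ and $\operatorname{tr}\Sigma^2=1+\sigma_2^2/h$, and both additive ones are negligible. Multiplying numerator and denominator by $\sigma^2$ gives the stated form. $\square$
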